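\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{An elementary construction of polytopes with large transversal ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polytope has transversal ratio at least $r$ if every set of vertices that meets all facets contains at least an $r$-fraction of the vertices. Dobbins and Lee deduced from the density Hales-Jewett theorem that, for each $d\geq 5$, simplicial $d$-polytopes can have transversal ratio arbitrarily close to 1. We give a short proof from first principles, consisting of one averaging argument and one perturbation lemma. The same proof covers $d=4$, which Dobbins and Lee left as a conjecture. It gives transversal ratio $1-O((\log n)^{-1/(d+2)})$ on $n$ vertices, where the previous bound was of inverse Ackermann type.
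\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}

Let $P$ be a polytope with vertex set $V$, and let $H(P)$ be the hypergraph on $V$ whose hyperedges are the vertex sets of the facets of $P$. A set $T\subseteq V$ that meets every hyperedge is a \textit{transversal}, and the least value of $|T|/|V|$ over all transversals is the \textit{transversal ratio} $\rho(H(P))$. We write $[n]=\{1,\dots,n\}$.

In Section \ref{sec:proof} we prove the following theorem. For $d\geq 5$ it is the main theorem of Dobbins and Lee \cite[Theorem 1.1]{DL}, and for $d=4$ it is their conjecture \cite[Conjecture 1.4]{DL}.

\begin{thm}\label{thm:main}
Let $d\geq 4$ and $0\leq r<1$. Then some simplicial $d$-polytope $P$ satisfies $\rho(H(P))\geq r$.
\end{thm}

For fixed $d$, the number of vertices we need is exponential in a power of $1/(1-r)$; see Theorem \ref{thm:explicit}.

The \textit{(weak) chromatic number} $\chi(H)$ of a hypergraph $H$ is the least number of colors in a vertex coloring with no monochromatic hyperedge. In such a coloring the complement of a largest color class is a transversal, so $\rho(H(P))\leq 1-1/\chi(H(P))$. This gives:

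\begin{cor}\label{cor:chromatic}
For each $d\geq 4$, the number $\chi(H(P))$ is unbounded over simplicial $d$-polytopes $P$.
\end{cor}

\subsection{Ingredients}

Dobbins and Lee draw the cube $[d]^n$ in the plane, bend its combinatorial lines into parabolas, lift to $\RR^5$ by the Veronese map, and add generic coordinates to reach $\RR^d$. Each combinatorial line becomes a facet. That every dense set of vertices contains a facet is then the density Hales-Jewett theorem of Furstenberg and Katznelson \cite{FK}, a deep result which implies Szemer\'edi's theorem.

We keep two features of their proof, a quadratic lifting and a final generic perturbation, but we do not prescribe the facets in advance. Instead we cut the vertex set into small blocks, and show that \emph{any} selection of one $d$-set from each block can be turned into facets while keeping the facets made earlier. A dense set is exponentially unlikely to contain none of the sets of a random selection, so a bounded number of rounds deals with all dense sets. No Ramsey-type theorem is used, and all dimensions are treated at once.

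The plan of fixing one coordinate, refining the other at random on smaller and smaller scales, and taking a union bound over vertex sets is due to Chen, Pach, Szegedy and Tardos \cite{CPST}. They used it to show that Delaunay graphs with respect to axis-parallel rectangles can have independence number $o(n)$. For $d=4$ our lifting is the standard one that takes axis-parallel ellipses to halfspaces. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} passed from rectangles through such ellipses to halfspaces in $\RR^4$ in order to construct $C_4$-free incidence graphs with many edges, and empty axis-parallel ellipses were studied earlier by Devillers, Erickson and Goaoc \cite{DEG}. What we add is Lemma \ref{lemma:facets}, which makes the plan of \cite{CPST} produce facets in every dimension $d\geq 4$.

\subsection{Background}

Transversals of facets arose in the work of Holmsen, Pach and Tverberg \cite{HPT} on point sets surrounding the origin. They used cyclic polytopes of even dimension, whose transversal ratio tends to $1/2$. Let $\rho_d^{\mathrm P}$ be the supremum of the transversal ratios of simplicial $d$-polytopes, and let $\rho_d^{\mathrm S}$ be the corresponding supremum for simplicial $(d-1)$-spheres. Holmsen asked for these values (see \cite[Question 1.3]{DL}).

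Briggs, Dobbins and Lee \cite{BDL} proved $\rho_3^{\mathrm P}=\rho_3^{\mathrm S}=1/2$ and $\rho_4^{\mathrm S}\geq 11/21$. Novik and Zheng \cite{NZ} obtained, among other bounds, $\rho_4^{\mathrm S}\geq 4/7$ and $\rho_d^{\mathrm P}\geq 2/5$ for odd $d\geq 5$. Lee and Nevo \cite{LN} used the Hales-Jewett theorem to show that simplicial spheres of any fixed dimension at least 3 have unbounded chromatic number. Dobbins and Lee \cite{DL} then proved $\rho_d^{\mathrm P}=\rho_d^{\mathrm S}=1$ for $d\geq 5$.

\subsection{Implications and future directions}

\textbf{On Holmsen's question.} Theorem \ref{thm:main} supplies the remaining values $\rho_4^{\mathrm P}=\rho_4^{\mathrm S}=1$. Since $\rho_3^{\mathrm P}=1/2$, its range of dimensions is best possible.

\medskip

\textbf{Geometrically embeddable hypergraphs.} A Schlegel diagram of a simplicial $(d+1)$-polytope realizes all facets but one as a geometric simplicial complex in $\RR^d$. Deleting one hyperedge lowers the chromatic number by at most one, so Corollary \ref{cor:chromatic} has the following consequence.

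\begin{cor}
For each $d\geq 3$, the hypergraphs formed by the $d$-simplices of finite geometric simplicial complexes in $\RR^d$ have unbounded chromatic number.
\end{cor}

This answers a question from \cite{HPPT,LN}. The cases $d\geq 4$ were obtained in the same way in \cite{DL}.

\medskip

\textbf{Asymptotics.} Fix $d\geq 4$, and let $\rho_d^{\mathrm P}(n)$ be the largest transversal ratio of a simplicial $d$-polytope with $n$ vertices. For large $n$, Theorem \ref{thm:explicit} applies with $m=\lfloor(\frac12\log_d n)^{1/(d+2)}\rfloor$ and gives
\[1-\rho_d^{\mathrm P}(n)=O\big((\log n)^{-1/(d+2)}\big).\]
The lower bound on $1-\rho_d^{\mathrm P}(n)$ recorded in \cite[Subsection 1.4]{DL} is a negative power of $n$, so a gap remains.

\begin{Q}
For which $d\geq 4$ is there a constant $c>0$ with $1-\rho_d^{\mathrm P}(n)=O(n^{-c})$?
\end{Q}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

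\subsection{Random selection from blocks}

Fix integers $d\geq 4$, $m>2d$ and $n\geq m d^K$, where $K=m^{d+2}$. Call a set $A\subseteq[n]$ \textit{large} if $|A|\geq 2dn/m$.

\begin{lemma}\label{lemma:selection}
Let $[n]$ be partitioned into at most $2n/m$ blocks, each of size at most $m$, and let $\mathcal A$ be a family of large sets. Then we can select a $d$-subset of each block of size at least $d$ so that at most $e^{-2n/K}|\mathcal A|$ members of $\mathcal A$ contain no selected set.
\end{lemma}

\begin{proof}
Select the subsets uniformly and independently at random, and fix $A\in\mathcal A$. The blocks with fewer than $d$ elements of $A$ together hold at most $2(d-1)n/m$ elements of $A$. The other blocks hold at least $2n/m$ elements of $A$, so there are at least $2n/m^2$ of them. In each of these, the selected set lies in $A$ with probability at least $m^{-d}$. Hence $A$ contains no selected set with probability at most
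\[(1-m^{-d})^{2n/m^2}\leq e^{-2n/K}.\]
The lemma follows by linearity of expectation.
\end{proof}

We will apply this lemma $K$ times to obtain the following.

\begin{thm}\label{thm:explicit}
With $d$, $m$ and $n$ as above, there is a simplicial $d$-polytope $P$ with $n$ vertices, labeled by $[n]$, such that every large set contains the vertex set of a facet.
\end{thm}

The complement of a transversal of $H(P)$ contains no facet, so it is not large. Thus $\rho(H(P))>1-2d/m$, and Theorem \ref{thm:main} follows by taking $m>2d/(1-r)$.

\subsection{Proof of Theorem \ref{thm:explicit}}

\textbf{1. Lifting to $\RR^d$.} A \textit{placement} is any map $y:[n]\to\RR^{d-3}$, and its \textit{classes} are its nonempty fibers. The \textit{lifted points} of $y$ are
\[p_y(v)=\big(v,\ v^2,\ y(v),\ \|y(v)\|^2\big)\in\RR^d,\qquad v\in[n].\]
Their first two coordinates are distinct points of a parabola, so they are in convex position.

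Call a $d$-set $F\subseteq[n]$ a \textit{facet of $y$} if its lifted points are affinely independent, and some affine function on $\RR^d$ is zero at these points and positive at all other lifted points. The hyperplane through $d$ affinely independent points varies continuously with the points. Therefore facets persist under all sufficiently small perturbations of the lifted points.

\medskip

\textbf{2. Making selected sets into facets.} By a \textit{block} of a class we mean a set of its elements that are consecutive when the class is listed in increasing order.

\begin{lemma}\label{lemma:facets}
Let $y$ be a placement with at most $k$ classes. Partition each class into blocks, and select any one $d$-subset of each block of size at least $d$. Then there is a placement $y'$ with at most $dk$ classes whose facets include all facets of $y$ and all selected sets.
\end{lemma}

\begin{figure}[ht]
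\centering
\begin{tikzpicture}[scale=0.9]
\draw[dashed,gray] (0.3,0)--(12.7,0);
\draw[dashed,gray] (0.3,1.5)--(12.7,1.5);
\node[left] at (0.3,0) {$c$};
\node[left] at (0.3,1.5) {$c+\delta$};
\draw[thick] (3.5,0) ellipse (2.5 and 0.375);
\draw[thick] (9.5,0) ellipse (1.5 and 0.318);
\foreach \a/\b in {1/0,2/0.3,5/-0.3,6/0,8/0,9/0.3,10/-0.3,11/0}
  \fill (\a,\b) circle (2.5pt);
\foreach \a in {3,4,7,12}
  \draw[fill=white] (\a,1.5) circle (2.5pt);
\end{tikzpicture}
\caption{The points $(v,y'(v))$ for two blocks of the class $y^{-1}(c)$ when $d=4$. Each selected set (black) lies on an empty axis-parallel ellipse. The unselected points (white) are moved out of the way.}
\label{fig:ellipses}
\end{figure}

\begin{proof}
Let $u_1,\dots,u_{d-2}\in\RR^{d-3}$ be unit vectors forming a regular simplex centered at the origin (for $d=4$, the numbers $1$ and $-1$), and put $u_0=u_{d-1}=0$. For a small $\delta>0$, define
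\[
y'(v)=\begin{cases}
y(v)+\delta^2u_j & \text{if $v=v_j$ for a selected set $\{v_0<\dots<v_{d-1}\}$,}\\
y(v)+\delta u_1 & \text{if $v$ is in no selected set;}
\end{cases}
\]
see Figure \ref{fig:ellipses}. At most $d$ different displacements occur, so $y'$ has at most $dk$ classes. By Step 1, the facets of $y$ are facets of $y'$ for all small $\delta$. As there are finitely many selected sets, it remains to show that each one is a facet of $y'$ for all small $\delta$.

Fix a selected set $F=\{v_0<\dots<v_{d-1}\}$, let $c$ be the value of $y$ on $F$, and put
\[q(v)=(v-v_0)(v-v_{d-1}),\qquad w(v)=\frac{y'(v)-c}{\delta^2}.\]
Each of $q(v)$, $w(v)$ and $\|w(v)\|^2$ is an affine function of $p_{y'}(v)$, and $w(v_j)=u_j$.

Let $\ell$ be the affine function on $\RR^{d-3}$ with $\ell(u_j)=-q(v_j)$ for $1\leq j\leq d-2$. These values are positive, and hence so is their mean $\ell(0)$. Thus the function $g(u)=\ell(u)+\ell(0)(\|u\|^2-1)$, which does not depend on $\delta$, satisfies
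\[g(u_j)=-q(v_j)\geq 0\quad\text{for } 0\leq j\leq d-1,\qquad\text{and}\qquad g(u)\to\infty\quad\text{as }\|u\|\to\infty.\]
Now
\[f(v)=q(v)+g(w(v))\]
is an affine function of $p_{y'}(v)$ that vanishes on $F$. For $v\notin F$ there are two cases.
\begin{itemize}
\item Suppose $v$ lies in another selected set of the same class. Then $v$ is in a different block of that class, so $v\notin[v_0,v_{d-1}]$ and $q(v)>0$. Also $w(v)$ is one of the $u_j$, so $g(w(v))\geq 0$. Hence $f(v)>0$.
\item Otherwise, either $y(v)\neq c$, or $v$ is an unselected element of the same class and $w(v)=u_1/\delta$. Either way $\|w(v)\|\to\infty$ as $\delta\to0$. Hence $f(v)>0$ for all small $\delta$.
\end{itemize}

Finally, let $\lambda_0,\dots,\lambda_{d-1}$ be the coefficients of an affine dependence among the points $p_{y'}(v_j)$. Applying the affine functions $w$ and $\|w\|^2$ gives $\sum_{j=1}^{d-2}\lambda_ju_j=0$ and $\sum_{j=1}^{d-2}\lambda_j=0$, so $\lambda_1=\dots=\lambda_{d-2}=0$. The two remaining points are distinct, so $\lambda_0=\lambda_{d-1}=0$ as well. Thus $F$ is a facet of $y'$.
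\end{proof}

\textbf{3. Iteration.} We construct placements $y_0,\dots,y_K$ such that $y_i$ has at most $d^i$ classes, starting from $y_0\equiv 0$. Let $\mathcal A_i$ be the family of large sets that contain no facet of $y_i$.

Given $y_i$ with $i<K$, cut each class into blocks of size $m$ and at most one shorter block. This gives at most $n/m+d^i\leq 2n/m$ blocks. Select $d$-sets by applying Lemma \ref{lemma:selection} to $\mathcal A_i$, and let $y_{i+1}$ be the placement given by Lemma \ref{lemma:facets}. Every member of $\mathcal A_{i+1}$ belongs to $\mathcal A_i$ and contains no selected set, so $|\mathcal A_{i+1}|\leq e^{-2n/K}|\mathcal A_i|$. Therefore
\[|\mathcal A_K|\leq e^{-2n}\,2^n<1,\]
which means that every large set contains a facet of $y_K$.

To finish, perturb the lifted points of $y_K$ into general position in $\RR^d$. If the perturbation is small enough, the points stay in convex position and all facets of $y_K$ persist. Their convex hull is the required simplicial $d$-polytope. \qed

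\end{document}
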